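\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{obs}{Observation}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\invA}{\textbf{Invariant A}}
\newcommand{\invB}{\textbf{Invariant B}}
\newcommand{\invAB}{\textbf{Invariants A and B}}

\title{Transitive Closure in Parameterized Subquadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{transitive closure} of a directed acyclic graph (DAG) $G=(V,E)$ of width $k$ fits in $k|V|$ words: cover the vertices with $k$ chains and record, for every vertex and every chain, the first vertex of the chain that it reaches. This \emph{reachability index} answers queries in constant time, and it is one of the main reasons for computing minimum path and chain covers. The cover can now be found in almost-linear time, but the cost of building the index has stayed at $O(k^2|V|+|E|)$ since the 1980s.

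We break the quadratic dependence on the width. Given a cover by $k$ chains, we deterministically compute the index, and also the transitive reduction, in time $O(k^{1.843}|V|+|E|)$. The exponent is $(5+\omega)/4$, where $\omega$ is the exponent of matrix multiplication. Our algorithm is a black-box reduction, and it shows that truly subquadratic time per vertex for this problem is equivalent to truly subcubic time for Boolean matrix multiplication.
\end{abstract}

\section{Introduction}

The \emph{transitive closure} of a directed graph $G=(V,E)$ is the set of pairs $(u,v)$ such that $u$ reaches $v$. Contracting strongly connected components reduces its computation to directed acyclic graphs (\emph{DAGs}). The closure of a DAG has a compact description when the DAG is narrow. A \emph{chain} is a sequence of vertices each of which reaches the next, and the \emph{width} $k$ is the least number of chains, or equivalently of paths, that cover $V$~\cite{dilworth}. Given such a cover, the \emph{reachability index} stores, for every vertex $v$ and chain $C$, the first vertex of $C$ that $v$ reaches. It has $k|V|$ entries, and one comparison decides whether a vertex reaches another. The index is used in databases~\cite{jagadish,chenchen} and in the alignment of sequences to graphs~\cite{makinen}. In distributed computing, the rows of the index of the reversed DAG are the vector clocks of an execution~\cite{mattern}. For a timetable, the index lists all earliest arrival times.

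Two approaches to transitive closure are known. One uses fast matrix multiplication and takes $|V|^{\omega+o(1)}$ time~\cite{fischermeyer,munro}, regardless of the width. Here $\omega<2.3714$~\cite{alman}. The other visits the vertices in reverse topological order and obtains the row of each vertex as the coordinatewise minimum of the rows of its out-neighbors, in $O(k|E|)$ time. Building on Goral\v{c}\'ikov\'a and Koubek~\cite{gk}, Simon~\cite{simon} observed that only the edges $E_{red}$ of the \emph{transitive reduction}~\cite{agu} have to be processed, at a cost of $O(k)$ each. Since $|E_{red}|\le k|V|$, and this is tight up to a constant, the worst-case time is $O(k^2|V|+|E|)$. To our knowledge, no later construction~\cite{jagadish,chenchen,makinen,kritikakis} has lowered the exponent of $k$.

For a long time, finding a smallest cover was the more expensive step. C\'aceres, Cairo, Mumey, Rizzi and Tomescu~\cite{mpc} closed this gap by computing a minimum path cover in time $O(k^2|V|+|E|)$. C\'aceres~\cite{mcc} then computed a minimum chain cover with one maximum flow computation and $O((|V|+|E|)\log k)$ additional time, which is $(|V|+|E|)^{1+o(1)}$ in total~\cite{flow}. The bottleneck is therefore the index, and the question is whether it needs $k^2$ operations per vertex.

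\subsection{Techniques and Results}

We show that it does not.

\begin{thm}\label{thm:main}
Given a DAG $G=(V,E)$ and a cover of it by $k$ chains or paths, we compute the reachability index in deterministic time $O(k^{1.843}|V|+|E|)$.

More generally, if two $h\times h$ Boolean matrices can be multiplied in time $O(h^\beta)$, where $2\le\beta\le 3$, then the running time is $O\big(k^{(5+\beta)/4}(\log k)^3\,|V|+|E|\big)$.
\end{thm}

The bound is linear in the size of the graph for fixed $k$, with no factor $\log|V|$. When no cover is supplied, we first compute one with~\cite{mcc,flow}.

\begin{corollary}\label{cor:width}
Given a width-$k$ DAG $G=(V,E)$, we compute a constant-time reachability index of $O(k|V|)$ words in time $O(k^{1.843}|V|)+(|V|+|E|)^{1+o(1)}$.
\end{corollary}

For a polynomial width $k\le|V|^{0.74}$, this is polynomially smaller than both previous worst-case bounds.

The difficulty is to find something to which fast matrix multiplication can be applied. When $|V|$ is much larger than $k$ the graph is sparse. Suppose that position $t$ of chain $i$ has an edge to position $t+d_{il}$ of chain $l$, for unrelated delays $d_{il}$ that vary with $t$. Then there are about $k|V|$ edges, and there need not be any dense block among them.

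We reduce the problem to multiplying two relations that are monotone along the chains, and we compute the product one column at a time by interleaving two techniques, \emph{splitting} and \emph{peeling}. \emph{Splitting} is a divide and conquer search that discards the edges that cannot determine an entry of the current column. It is fast unless many edges remain in competition inside a small part of the graph. Such a part is a dense block, so the search finds a dense block exactly when it would otherwise be slow. \emph{Peeling} processes this block for all $k$ columns at once by matrix multiplication, and removes its edges from all later searches. The blocks come in many sizes. We bound their total cost by counting, separately for every scale, the cells of a grid that still contain an edge. No cell count ever increases, and monotonicity makes the initial counts small.

Several ingredients have precedents. Discarding an edge in favor of a better one between the same chains is the transitive sparsification of~\cite{jagadish,mpc}. Inside a dense block we use the bucketing method of Matou\v{s}ek~\cite{matousek}, familiar from bottleneck paths~\cite{vwy,duanpettie}. Trading few near-ties against dense structure is the strategy behind the algorithms for monotone and bounded-difference $(\min,+)$ problems of Chan and Lewenstein~\cite{chanlew} and Bringmann et al.~\cite{bgsv}. Gupta et al.~\cite{gupta} remove dense clusters to speed up distributed sparse matrix multiplication. Unlike in the $(\min,+)$ problems, our instances have no additive structure: the edges between two chains follow an arbitrary monotone map.

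In Section~\ref{sec:consequences} we derive two further results. The first concerns sparsification. The method of~\cite{mpc} leaves at most $k|V|$ edges, some of which may still be transitive. We remove all transitive edges.

\begin{thm}\label{thm:reduction}
Given a DAG and a cover of it by $k$ chains or paths, we compute its transitive reduction within the time bounds of Theorem~\ref{thm:main}.
\end{thm}

The second shows that the use of matrix multiplication cannot be avoided.

\begin{thm}\label{thm:equivalence}
Let $0<\epsilon\le1$. An $O(h^{3-\epsilon})$-time algorithm for Boolean matrix multiplication gives an $O(k^{2-\epsilon/4}(\log k)^3|V|+|E|)$-time algorithm for the index. An $O(k^{2-\epsilon}|V|+|E|)$-time algorithm for the index gives an $O(h^{3-\epsilon})$-time algorithm for Boolean matrix multiplication. Both reductions are deterministic and combinatorial.
\end{thm}

We do not determine the optimal exponent. If $\beta$ is the exponent of Boolean matrix multiplication, our results place it between $\beta-1$ and $(5+\beta)/4$.

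\section{Preliminaries}

\subsection{Basics}

We work in the word RAM and write $n=|V|$. Every vertex reaches itself. A \emph{chain cover} is a partition of $V$ into nonempty chains $C_1,\ldots,C_k$. A cover by $k$ paths is turned into one in $O(kn)$ time by keeping one occurrence of each vertex. We fix a chain cover, and assume $k\ge2$, since $k=1$ is trivial. Note that $k\le n$.

The \emph{position} of a vertex is its index in its chain. We write $u\preceq v$ if $u$ and $v$ are on the same chain and $u$ is not after $v$. As $G$ is acyclic, two vertices of the same chain satisfy $u\preceq v$ if and only if $u$ reaches $v$. The minimum of the empty set is $\infty$. To take \emph{suffix minima} of a table $D$ with rows indexed by $V$ means to replace each $D[x,j]$ by $\min\{D[x',j]\mid x\preceq x'\}$. For $k$ columns this takes $O(kn)$ time.

\subsection{Monotone relations}

A relation $A\subseteq V^2$ is \emph{monotone} if $x'\preceq x$, $(x,y)\in A$ and $y\preceq y'$ imply $(x',y')\in A$. We represent it by its \emph{table}
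\[
A[x,l]=\min\{\text{position of } y\mid y\in C_l,\ (x,y)\in A\},\qquad x\in V,\ 1\le l\le k .
\]
The table decides membership in $A$ in constant time, and each of its columns is nondecreasing along every chain. The reachability relation $R$ of $G$ is monotone, and its table is the reachability index.

A pair $(x,y)$ with $y\in C_l$ is a \emph{corner} of $A$ if $y$ is at position $A[x,l]$, and $x$ is the last vertex of its chain having this value in column $l$. We call $x$ the \emph{tail} and $y$ the \emph{head}. The \emph{staircase} $S_{il}$ is the list of corners with tail in $C_i$ and head in $C_l$, ordered by tail.

\begin{obs}\label{obs:corners}
Let $A$ be a monotone relation.
\begin{enumerate}
\item[(a)] For each $(x,y)\in A$ there is a corner $(x',y')$ with $x\preceq x'$ and $y'\preceq y$.
\item[(b)] Along a staircase, both tails and heads are strictly increasing.
\item[(c)] In $O(kn)$ time we can list all staircases and build tables that give, in constant time, the number of corners of $S_{il}$ whose tail (or head) is $\preceq v$, for any $v\in C_i$ (or $v\in C_l$).
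\end{enumerate}
\end{obs}
\begin{proof}
For (a), let $y\in C_l$. Take as $y'$ the vertex at position $A[x,l]$ of $C_l$, and as $x'$ the last vertex on the chain of $x$ with $A[x',l]=A[x,l]$. Item (b) holds because column $l$ is nondecreasing along $C_i$ and each of its finite values gives one corner. For (c), one scan of $C_i$ and $C_l$ handles $S_{il}$, and $\sum_{i,l}(|C_i|+|C_l|)=2kn$.
\end{proof}

\subsection{Transitive closure through products}

The \emph{product} of two monotone relations is $A\circ B=\{(x,z)\mid (x,y)\in A \text{ and } (y,z)\in B\text{ for some }y\}$. It is monotone, and
\begin{equation}\label{eq:product}
(A\circ B)[x,j]=\min\{B[y,j]\mid (x,y)\in A\}.
\end{equation}
Repeated squaring computes the closure. The number of squarings depends only on $k$.

\begin{lemma}\label{lem:squaring}
The reachability index can be computed with $\lceil\log_2k\rceil$ products of monotone relations and $O(kn+|E|)$ additional time.
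\end{lemma}
\begin{proof}
A \emph{route} is a sequence of steps, each of which follows an edge of $G$ or moves from a vertex $u$ to a vertex $v$ with $u\preceq v$. There is a route from $x$ to $y$ if and only if $x$ reaches $y$. Let $A_0$ be the monotone relation of pairs joined by a route with at most one edge. To obtain its table, set $A_0[u,l]$ to the least position in $C_l$ of $u$ or of an out-neighbor of $u$, and take suffix minima. The $r$-th power of $A_0$ consists of the pairs joined by a route with at most $r$ edges.

Consider a route from $x$ to $y$ with the fewest edges. Suppose that two of its edges leave vertices $u$ and $u'$ of the same chain, in this order. Then $u$ reaches $u'$, so $u\preceq u'$, and one move can replace the part of the route between them, saving an edge. Hence the route has at most $k$ edges, and $\lceil\log_2k\rceil$ squarings of $A_0$ give $R$.
\end{proof}

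\subsection{Selection products}

For a Boolean matrix $X$ and a matrix $Y$ with entries in $\{1,\ldots,n,\infty\}$, the \emph{selection product} is
\[
(X\star Y)[x,j]=\min\{Y[y,j]\mid X[x,y]=1\}.
\]
From now on, $h\times h$ Boolean matrices can be multiplied in time $O(h^\beta)$, and we set $\mu=(3+\beta)/2$. The following is a standard application of bucketing~\cite{matousek,vwy,duanpettie}. We include the short proof.

\begin{lemma}\label{lem:selection}
If $X$ has at most $a$ rows and at most $a$ columns, and $Y$ has $k$ columns, we compute $X\star Y$ in time $O(a\max(a,k)\,k^{\mu-2})$.
\end{lemma}
\begin{proof}
First let both matrices be $h\times h$, and put $g=\lceil h^{(3-\beta)/2}\rceil$. Sort each column of $Y$ and cut it into $g$ consecutive buckets of at most $\lceil h/g\rceil$ entries. For $1\le b\le g$, let $Y_b[y,j]=1$ if entry $y$ of column $j$ is in bucket $b$, and $Y_b[y,j]=0$ otherwise. The $g$ Boolean products $XY_b$ identify, for each $(x,j)$, the first bucket of column $j$ containing some $y$ with $X[x,y]=1$, if there is one. Scanning that bucket gives the answer. The time is $O(h^2\log h+gh^\beta+h^3/g)=O(h^\mu)$.

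In general, cut the matrices into square blocks of side $h=\min(a,k)$. This gives $O(a^2k/h^3)$ products of blocks. Their total time is $O(a^2k^{\mu-2})$ if $a\ge k$, and $O(ka^{\mu-1})=O(ak^{\mu-1})$ if $a\le k$.
\end{proof}

\section{A parameterized subquadratic time product algorithm}\label{sec:product}

In this section we prove the following result.

\begin{thm}\label{thm:product}
Given the tables of two monotone relations $A$ and $B$ over a cover by $k$ chains, we compute the table of $A\circ B$ in time $O(k^{(\mu+1)/2}(\log k)^2\,n)$.
\end{thm}

Since $(\mu+1)/2=(5+\beta)/4$, Theorem~\ref{thm:product} and Lemma~\ref{lem:squaring} give the general bound of Theorem~\ref{thm:main}. Taking $\beta=2.3714$ gives the exponent $1.84285$, so the logarithms are absorbed by $k^{1.843}$.

\subsection{Overview of the algorithm}

We use two parameters: $\lambda=\lceil k^{(\mu-1)/2}\rceil$, and the power of two $L$ with $k^2/\lambda\le L<2k^2/\lambda$. Since $\mu\le3$, we have $\lambda\le k\le L$. If $n\le L$, we evaluate~\eqref{eq:product} as a single selection product. By Lemma~\ref{lem:selection} this takes time $O(n^2k^{\mu-2})=O(nk^\mu/\lambda)$, which is within the claimed bound. We therefore assume $n>L$.

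Throughout the section, corners and staircases are those of $A$. We maintain an output table $D$, initially $\infty$. An entry $D[x,j]$ only decreases, and only to a value $B[y,j]$ with $(x,y)\in A$. A corner $(x,y)$ is \emph{served in column $j$} if $D[x,j]\le B[y,j]$. Each corner is \emph{live} or \emph{dead}. All corners start live, and we \emph{kill} a corner only when it is served in every column. A dead corner stays in its staircase and is never revived.

The columns are searched one after another, and the set of dead corners is carried from each search to the next. For column $j$, we sort the vertices by $B[\cdot,j]$ and recursively halve the sorted order. Each piece keeps the corners that point into it and may still determine an entry. If these corners come from few staircases compared with the size of the piece, we can afford to split the piece. Otherwise we peel it. After the last column, we take suffix minima of $D$.

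\subsection{Windows, runs and invariants}

Fix a column $j$. We list the vertices chain by chain and sort them stably by $B[\cdot,j]$, which takes $O(n)$ time with counting sort. The \emph{rank} $\rho(y)\in\{1,\ldots,n\}$ is the index of $y$ in the sorted list. Since $B$ is monotone, ranks are strictly increasing along every chain.

A corner $(x,y)$ is \emph{dominated} in column $j$ if there is a corner $(x',y')$, live or dead, with $x\preceq x'$ and $\rho(y')<\rho(y)$. The next lemma states what the search has to achieve.

\begin{lemma}\label{lem:goal}
If every corner is served or dominated in column $j$, then after taking suffix minima, column $j$ of $D$ equals column $j$ of $A\circ B$.
\end{lemma}
\begin{proof}
A finite entry $D[x,j]$ of the result is $B[y,j]$ for some $(x',y)\in A$ with $x\preceq x'$. By monotonicity $(x,y)\in A$, so $D[x,j]\ge(A\circ B)[x,j]$.

Conversely, fix $x$ and a pair $(x,y)\in A$. By Observation~\ref{obs:corners}(a), there is a corner $(x',y')$ with $x\preceq x'$ and $\rho(y')\le\rho(y)$. Choose one with $\rho(y')$ minimum. It is not dominated, so it is served. After taking suffix minima, $D[x,j]\le B[y',j]\le B[y,j]$.
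\end{proof}

A \emph{window} is an interval of integers $Z=(t,t+\ell]$, where the \emph{length} $\ell\le L$ is a power of two and $t\ge0$ is a multiple of $\ell$. We say that a corner \emph{points into} $Z$ if the rank of its head is in $Z$. A \emph{run} is a nonempty contiguous part of a staircase, stored by its two end indices. Every window reached by the search receives a list of runs, at most one from each staircase. These lists satisfy two invariants.

\begin{description}
\item[Invariant A:] All corners in the runs of $Z$ point into $Z$. Every other corner that points into $Z$ is dead or dominated.
\item[Invariant B:] Let $Z$ and $Z'$ have the same length, with $Z$ before $Z'$. On every chain, the tails in the runs of $Z$ come strictly before the tails in the runs of $Z'$.
\end{description}

For a window $Z$, let $M_Z$ be the set of vertices whose rank is in $Z$. Let $I_Z$ contain, on each chain, all vertices from the first to the last tail that the runs of $Z$ have on that chain. Both sets meet each chain in an interval, and every corner in a run of $Z$ lies in $I_Z\times M_Z$. The \emph{size} of $Z$ is $a_Z=|I_Z|+|M_Z|$. By \invB{}, the sets $I_Z$ of windows of the same length are disjoint, and clearly so are the sets $M_Z$. This gives the following bound.

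\begin{obs}\label{obs:size}
In one column, the sizes of the windows of any fixed length sum to at most $2n$.
\end{obs}

\subsection{The algorithm}

\subsubsection{Initial windows}

The search starts from the windows $(t,t+L]$, for $t=0,L,2L,\ldots$ smaller than $n$. Let $p_i(t)$ be the last vertex of $C_i$ that is the tail of a corner whose head has rank at most $t$. The run of $S_{il}$ in $(t,t+L]$ consists of the corners that point into this window and have their tail strictly after $p_i(t)$. If $p_i(t)$ does not exist, the second condition is omitted. Empty runs are not stored. By Observation~\ref{obs:corners}(b), each of these sets is contiguous.

A corner that points into the window and is left out is dominated, so \invA{} holds. The tails on $C_i$ in earlier windows are all $\preceq p_i(t)$, so \invB{} holds.

One sweep over the ranks gives, for each boundary $t$ and each chain, the last vertex of that chain with rank at most $t$. The values $p_i(t)$ and the runs then follow from $O(k^2)$ lookups per window, by Observation~\ref{obs:corners}(c). As $n>L$, the total time for the column is $O(n+k^2n/L)=O(\lambda n)$.

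\subsubsection{Visiting a window}\label{sec:visit}

To visit a window $Z$, we first discard every run that contains no live corner. This preserves both invariants. Let $P_Z$ be the number of remaining runs; from here on, $I_Z$ and $a_Z$ refer to these runs. We apply the first case that holds.

\begin{enumerate}
\item If $P_Z=0$, we return.
\item If $P_Z\ge\lambda a_Z$, we \emph{peel} $Z$ and return.
\item If $Z$ has length one, each run consists of a single corner $(x,y)$. We serve each of them by setting $D[x,j]\gets\min(D[x,j],B[y,j])$, and return.
\item Otherwise, we \emph{split} $Z$ and visit its two halves.
\end{enumerate}

To test runs for live corners, we concatenate all staircases into one array and cut it into groups of $L$ consecutive corners. Each group has a balanced binary tree that counts the live corners in every subtree. The trees are built once, in $O(kn)$ time. A run has at most $L$ corners, because their heads are distinct and point into one window, so it meets at most two groups. Thus testing a run and killing a corner each take $O(\log L)=O(\log k)$ time. The number $a_Z$ is obtained in $O(P_Z)$ time from the ends of the runs.

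\subsubsection{Splitting}

Let $Z_1$ and $Z_2$ be the first and second halves of $Z$. We cut each run into the part that points into $Z_1$ and the part that points into $Z_2$. The nonempty first parts are the runs of $Z_1$. For each chain $C_i$ that contains a tail of these runs, let $p_i$ be the last such tail. From the second parts we remove all corners with a tail $\preceq p_i$. The nonempty remainders are the runs of $Z_2$.

\begin{lemma}\label{lem:split}
Splitting preserves \invAB{} and takes $O(P_Z+|M_Z|)$ time.
\end{lemma}
\begin{proof}
A removed corner points into $Z_2$, and its tail is $\preceq$ the tail $p_i$ of a corner that points into $Z_1$. It is therefore dominated, which gives \invA{}. The removal rule gives \invB{} for the pair $Z_1,Z_2$. For halves of different windows, \invB{} is inherited, because the runs of a half are contained in those of the whole window.

A scan of $M_{Z_1}$ finds its last vertex on each chain that it meets. Each run is then cut with one lookup from Observation~\ref{obs:corners}(c). One pass over the runs finds the vertices $p_i$, and one more lookup trims each second part. Only chains that meet $M_Z$ or carry a run are touched.
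\end{proof}

\subsubsection{Peeling}

Suppose that $P_Z\ge\lambda a_Z$, and write $a=a_Z$. There are only $k^2$ staircases, so
\begin{equation}\label{eq:small}
a\le k^2/\lambda\le L<n .
\end{equation}
The \emph{scale} of the peel is the least $s\in\{1,2,4,\ldots\}$ with $sk\ge a$. Cut every chain, starting from its first vertex, into \emph{$s$-blocks} of $s$ consecutive vertices, the last of which may be shorter. These blocks depend only on $s$, and not on the column or the window. Let $I^+$ and $M^+$ be the unions of the $s$-blocks that meet $I_Z$ and $M_Z$, respectively.

With one selection product we compute
\[
\min\{B[y,j']\mid y\in M^+,\ (x,y)\in A\}\qquad\text{for all }x\in I^+\text{ and \emph{all} columns }j',
\]
and we lower each $D[x,j']$ to this value if it is smaller. Every corner in $I^+\times M^+$ is now served in every column, and we kill those that are still live. In particular, all corners in the runs of $Z$ are dead afterwards.

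\begin{lemma}\label{lem:peel}
A peel of size $a$ and scale $s$ takes $O(a\,s\,k^{\mu-1})$ time, plus $O(\log k)$ for each corner killed.
\end{lemma}
\begin{proof}
On each chain, rounding an interval to whole blocks adds at most $2(s-1)$ vertices. We have $(s-1)k\le2a$: this is clear for $s=1$, and otherwise $sk/2<a$ by the choice of $s$. Hence $|I^+|\le5a$ and $|M^+|\le5a$. Since $\max(a,k)\le sk$, Lemma~\ref{lem:selection} gives the time $O(a\,s\,k^{\mu-1})$ for the product. Reading the two matrices, updating $D$, and testing every pair of $I^+\times M^+$ for being a live corner take $O(a^2+ak)=O(ask)$ time.
\end{proof}

\subsubsection{Correctness}

Fix a column and a corner. The corner points into one initial window. Follow the halves into which it points, until reaching a window $Z$ that is not split. If the corner is not in a remaining run of $Z$, it is dead or dominated by \invA{}. If it is in such a run, it is killed in case 2 or served in case 3. A dead corner is served in every column, and a served corner remains served because $D$ only decreases. So at the end every corner is served or dominated in every column, and Lemma~\ref{lem:goal} shows that the algorithm outputs the table of $A\circ B$.

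\subsection{Running time analysis}

We bound the searches column by column, and the peels over all columns together.

\begin{lemma}\label{lem:searchtime}
Excluding the peels, the search in one column takes $O(\lambda n(\log k)^2)$ time.
\end{lemma}
\begin{proof}
Sorting and building the initial windows take $O(\lambda n)$ time. By Section~\ref{sec:visit} and Lemma~\ref{lem:split}, a visit to a window $Z$ that receives $P'$ runs takes $O(1+P'\log k+|M_Z|)$ time. The initial windows receive at most $k^2\lceil n/L\rceil\le2\lambda n$ runs in total. Any other visited window is a half of a window $Z$ that was split, and it receives at most $P_Z<\lambda a_Z$ runs. So the visits to the two halves of $Z$ cost $O(\lambda a_Z\log k)$. By Observation~\ref{obs:size}, this sums to $O(\lambda n\log k)$ over the windows of one length. There are $1+\log_2L=O(\log k)$ lengths.
\end{proof}

For the peels, an \emph{$s$-cell} is a product $X\times Y$ of two $s$-blocks. It is \emph{occupied} if it contains a live corner. A cell that is not occupied never becomes occupied.

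\begin{lemma}\label{lem:cells}
Over the entire algorithm, the sizes of the peels of scale $s$ sum to at most $6kn/(s\lambda)$.
\end{lemma}
\begin{proof}
Assume that at least one peel has scale $s$. Then $sk\le2n$. Indeed, if $s=1$ this follows from $k\le n$, and otherwise $sk<2a<2n$ by~\eqref{eq:small}.

By Observation~\ref{obs:corners}(b), whenever the staircase $S_{il}$ passes from one $s$-cell to another, it advances to a later block of $C_i$ or of $C_l$, and it moves back in neither. So it meets at most $\lceil|C_i|/s\rceil+\lceil|C_l|/s\rceil$ cells. Summing over all $i$ and $l$, the number of initially occupied $s$-cells is at most
\[
2k\,(n/s+k)\le 6kn/s .
\]

Now consider a peel of a window $Z$ at scale $s$. Each of its $P_Z$ runs contains a live corner. This corner lies in $I_Z\times M_Z$, so its whole $s$-cell is contained in $I^+\times M^+$. Different runs belong to different pairs of chains, so these $P_Z$ occupied cells are distinct. After the peel none of them is occupied. Thus the peel lowers the number of occupied $s$-cells by at least $P_Z\ge\lambda a_Z$, and the bound follows.
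\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
By Lemma~\ref{lem:searchtime}, the $k$ searches take $O(k\lambda n(\log k)^2)$ time. This also covers the preprocessing and the final suffix minima. There are at most $kn$ corners, and each is killed at most once, at a total cost of $O(kn\log k)$. By Lemmas~\ref{lem:peel} and~\ref{lem:cells}, the remaining cost of all peels of scale $s$ is
\[
O\Big(\frac{kn}{s\lambda}\cdot s\,k^{\mu-1}\Big)=O\Big(\frac{k^{\mu}n}{\lambda}\Big).
\]
By~\eqref{eq:small}, every scale is $O(k)$, so there are $O(\log k)$ scales. The total time is
\[
O\Big(k\lambda n(\log k)^2+\frac{k^\mu n\log k}{\lambda}\Big)=O\big(k^{(\mu+1)/2}(\log k)^2\,n\big).\qedhere
\]
\end{proof}

\begin{remark}
The algorithm uses matrix multiplication only through Lemma~\ref{lem:selection}, and its analysis only needs $2\le\mu\le3$. Any $O(h^\mu)$-time algorithm for $h\times h$ selection products therefore gives the exponent $(\mu+1)/2$.
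\end{remark}

\section{Transitive Reduction and Lower Bounds}\label{sec:consequences}

\subsection{Transitive reduction}

The transitive reduction of a DAG consists of the edges $(u,v)$ for which no third vertex is reached by $u$ and reaches $v$~\cite{agu}. One more product identifies them.

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $R^+=\{(u,v)\in R\mid u\ne v\}$. Since $G$ is acyclic, $R^+$ is monotone. Its table is that of $R$, except that the entry of each vertex for its own chain becomes the position of the next vertex of that chain, or $\infty$ if there is none. An edge belongs to the transitive reduction if and only if it is not in $R^+\circ R^+$. We compute $R$ by Theorem~\ref{thm:main} and $R^+\circ R^+$ by Theorem~\ref{thm:product}, and test each edge in constant time.
\end{proof}

\subsection{Timetables}

A \emph{timetable} has $k$ stations and times $1,\ldots,T$. For each departure time $t$ and stations $u,v$, it may specify a connection from $u$ to $v$ with an arbitrary arrival time in $(t,T]$. Waiting at a station is allowed. Scanning the connections once per destination finds all earliest arrival times in $O(k^3T)$ time, whereas the input and the output have size $O(k^2T)$.

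\begin{corollary}
We compute the earliest arrival time for all origins, destinations and departure times of a timetable in time $O(k^{2.843}T)$.
\end{corollary}
\begin{proof}
Take a vertex $(u,t)$ for each station and time, an edge from $(u,t)$ to $(u,t+1)$ for $t<T$, and an edge for each connection. This DAG has $kT$ vertices and $O(k^2T)$ edges, and the stations cover it with $k$ paths. Its index is the required table, so Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Relation to Boolean matrix multiplication}

\begin{proof}[Proof of Theorem~\ref{thm:equivalence}]
The first statement is Theorem~\ref{thm:main} with $\beta=3-\epsilon$. Apart from its calls to Boolean matrix multiplication, that algorithm only sorts, scans and looks up tables.

For the second we use the classical construction~\cite{fischermeyer}. Given $h\times h$ Boolean matrices $X$ and $Y$, take three layers of $h$ vertices. Let $X$ describe the edges from the first layer to the second, and $Y$ those from the second to the third. Cover the DAG with $k=3h$ chains of one vertex each. The index contains the product $XY$, and it is built in time $O(h^{2-\epsilon}\cdot h+h^2)=O(h^{3-\epsilon})$.
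\end{proof}

\begin{remark}
The previous chain-based algorithms finish the row of a vertex before they look at the next vertex. An algorithm that works in this way is unlikely to be subquadratic. In the construction above, present the last two layers first, and then the vertices of the first layer one at a time. Each new row of the index contains the product of a vector with $Y$. Time $O(k^{2-\epsilon}|V|+|E|)$ in this model would thus give $h$ online matrix-vector products in time $O(h^{3-\epsilon})$, contradicting the conjecture of Henzinger et al.~\cite{omv}.
\end{remark}

\end{document}
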